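\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\euc}{g_{\mathrm{euc}}}
\newcommand{\FS}{g_{\mathrm{FS}}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Lower Ricci Curvature and Dense Blow Ups: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hupp, Naber and Wang proved that every complete $4$-manifold with $\Ric>\lambda$ can be approximated by $4$-rectifiable limits of $6$-manifolds with $\Ric>\lambda$ in which every nonempty open set has infinitely generated second homology. Such limits are nowhere topological manifolds.

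We give a short, self-contained proof of their theorem. A conformal multiple of the Burns metric, with a weight given in closed form, is asymptotically Euclidean and has positive weighted Ricci curvature. The positivity is of the same order as the deviation from flat space. One can therefore blow up a point, keeping the lower bound, simply by adding this deviation to the given metric and weight. No cone singularities, interpolations between cones or smoothing lemmas are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We first recall what is known about measured Gromov-Hausdorff limits
\begin{equation}
(M^n_j,g_j,\nu_j,x_j)\to (Z,d,\nu,x)\,,\qquad \Ric_{g_j}>\lambda\,,
\end{equation}
where $\nu_j$ is the normalized volume measure. By work of Cheeger-Colding \cite{CC97,CC00} and Colding-Naber \cite{CN12}, the space $Z$ is $k$-rectifiable for a single integer $k\leq n$. If the sequence does not collapse, then an open dense subset of $Z$ is a topological manifold \cite{CC97}.

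Under collapse the picture depends on $k$. Bru\`e-Deng \cite{BD26} showed that for $k=2$ the limit is a surface, possibly with boundary. Hupp-Naber-Wang \cite{HNW25} found the first limits with no manifold points at all, with $k=4$ and $n=6$. Zhou then gave examples for every $k\geq 3$ \cite{Zho24}, and for $k\geq 6$ examples in which the topology of $M_j$ is fixed \cite{Zho26}.

\subsection{Main Result on Topological Structure}

Our purpose is to give a new proof of the following result, which is \cite[Theorem 1.1]{HNW25}. Manifolds are connected, and homology is singular with integer coefficients.

\begin{theorem}[Hupp-Naber-Wang]\label{t:main}
Fix $\lambda\in\dR$ and $\epsilon>0$, and suppose that $(X^4,h)$ is a complete smooth Riemannian manifold with $\Ric_h>\lambda$. Then there is a complete metric space $(X_\epsilon,d)$ with these properties:
\begin{enumerate}
\item $d_{GH}(X,X_\epsilon)<\epsilon$.
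\item $X_\epsilon$ is $4$-rectifiable.
\item $X_\epsilon$ is the Gromov-Hausdorff limit of complete smooth manifolds $(M_j^6,g_j)$ with $\Ric_{g_j}>\lambda$.
\item If $U\subseteq X_\epsilon$ is open and nonempty, then $H_2(U)$ is not finitely generated. In particular $U$ is neither contractible nor a topological manifold.
\end{enumerate}
\end{theorem}

We prove (2) both for the Hausdorff measure $\cH^4$ and for the limit measure. The manifold $X$ may be noncompact, and the inequality $\Ric_h>\lambda$ is only assumed pointwise. Even so, the distances in (1) and (3) are the global, unpointed ones.

The overall scheme is that of \cite{HNW25}: blow up a dense set of points, let a small warped $S^2$ factor supply the curvature, and detect the new homology with the blow down maps. The difficulty lies in performing one blow up. In \cite{HNW25} this is done by building a bubble with a warped conical end in four stages, deforming the given space to the same warped cone in three more, and smoothing the resulting $C^1$ metrics. Both of Zhou's constructions rely on this cone lemma, \cite[Lemma 5.1]{HNW25}. Reiser-Tripaldi \cite{RT24} proved a general connected sum theorem for positive Bakry-\'Emery Ricci curvature, which covers $\dC P^2$ summands. It uses core metrics, a separately constructed neck, and a weighted form of Perelman's gluing theorem \cite{Per97}.

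Here the blow up is the single formula \eqref{e:glue}. It is verified by one explicit curvature computation and one application of Taylor's theorem. The formula only increases the metric, so the blow down maps are $1$-Lipschitz, and this shortens the passage to the limit as well. We quote nothing beyond standard curvature identities.

Several ingredients are borrowed. The Burns metric is classical \cite{LeB88}, and inserting a small copy of it at a point is standard in K\"ahler geometry, see \cite{AP06}. The passage between weighted Ricci bounds and collapsed warped products is as in Lott \cite{Lot03}. Gaining curvature from a decaying conformal factor is an old device in the study of scalar curvature, as in \cite{SY79}. The contribution of this paper is the explicit bubble of Lemma \ref{l:bubble} and the additive gluing that it permits.

\section{Geometric Outline of Construction}\label{s:outline}

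We work with pairs $(h,w)$ consisting of a metric and a smooth function on a $4$-manifold, and with the Bakry-\'Emery tensor
\begin{equation}\label{e:R}
\cR(h,w):=\Ric_h-2\nabla^2_h w-2\,dw\otimes dw\,.
\end{equation}
This is the horizontal part of the Ricci tensor of $h+\kappa^2e^{2w}g_{S^2}$, for any constant $\kappa>0$. It commutes with diffeomorphisms. It does not change when $h$ is multiplied by a constant or a constant is added to $w$.

Let
\[
E:=\{(z,\ell)\in\dC^2\times\dC P^1: z\in \ell\}\,,\qquad r:=|z|\,.
\]
The projection $E\to\dC^2$ sends the sphere $S=\{r=0\}$ to the origin and is a diffeomorphism elsewhere. To \emph{blow up} a point $p$ of a Riemannian $4$-manifold, we identify a ball about $p$ with a ball in $\dC^2$ by normal coordinates, and replace it with its preimage in $E$. Topologically this is a connected sum with $\dC P^2$, suitably oriented.

Let $(X,h)$ be as in Theorem \ref{t:main}. We may assume $\epsilon<\min\{1,\Vol(X)\}$. Choose any dense set $\cC=\{p_1,p_2,\dots\}\subseteq X$ of distinct points, and put
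\[
\eta_j:=4^{-j}\epsilon\,.
\]
Starting from $(X_0,h_0,w_0):=(X,h,0)$ we blow up these points one at a time. Since they are distinct, $p_j$ has a unique preimage in each of $X_0,\dots,X_{j-1}$, which we also call $p_j$. For every $j\geq 1$ we will arrange the following.

\begin{enumerate}
\item[(I1)] The metric $h_j$ on $X_j$ is complete, and $w_j\leq 0$ has compact support. For some $0<\kappa_j\leq\eta_j$, the metric $g_j:=h_j+\kappa_j^2e^{2w_j}g_{S^2}$ on $M_j:=X_j\times S^2$ has $\Ric_{g_j}>\lambda$.
\item[(I2)] The map $\phi_j:X_j\to X_{j-1}$ is the blow down of a sphere $S_j$ to $p_j$, and $h_j\geq\phi_j^*h_{j-1}$.
\item[(I3)] There is a closed coordinate ball $D_j\subseteq B_{\eta_j}(p_j)$ centered at $p_j$ such that $(h_j,w_j)=\phi_j^*(h_{j-1},w_{j-1})$ outside $\tilde D_j:=\phi_j^{-1}(D_j)$. The diameter and volume of $(\tilde D_j,h_j)$ are at most $\eta_j$.
\end{enumerate}

\subsection{Proving Theorem \ref{t:main} from (I1)--(I3)}\label{ss:limit}

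\subsubsection*{The limit space}
Let $X_\epsilon$ be the set of sequences $x=(x_j)_{j\geq 0}$ with $x_j\in X_j$ and $\phi_j(x_j)=x_{j-1}$. The maps $\Phi_j(x):=x_j$ are onto. Write $d_j$ for the distance of $h_j$, and abbreviate $d_j(x_j,x_j')$ to $d_j(x,x')$. We claim that
\begin{equation}\label{e:step}
d_{j-1}\leq d_j\leq d_{j-1}+\eta_j\,,
\end{equation}
and that
\begin{equation}\label{e:equal}
d_j(x,x')=d_{j-1}(x,x')\quad\text{ if }\quad d_{j-1}(x,x')<d_{j-1}(x,p_j)-\eta_j\,.
\end{equation}
The lower bound is (I2). For the rest, join $x_{j-1}$ to $x'_{j-1}$ by a minimizing geodesic. If it misses $D_j$, as it must in \eqref{e:equal}, then it lifts to a curve of the same length. Otherwise, lift the parts before its first and after its last point in $D_j$, and complete the curve inside $\tilde D_j$ at a cost of at most $\eta_j$.

By \eqref{e:step}, $d:=\lim_j d_j$ is a metric on $X_\epsilon$, and for every $k\geq 0$
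\begin{equation}\label{e:uniform}
d_k\leq d\leq d_k+\eta_k\,.
\end{equation}
Thus a sequence in $X_\epsilon$ converges, or is Cauchy, exactly when the same holds in each coordinate. In particular $X_\epsilon$ is complete. Moreover $\Phi_k$ is a surjection of distortion at most $\eta_k$, so $d_{GH}(X_k,X_\epsilon)\leq\eta_k/2$. The case $k=0$ is (1). The projection $M_k\to X_k$ is a Riemannian submersion with compact fibers of diameter at most $\pi\eta_k$. Hence $M_k$ is complete and $d_{GH}(M_k,X_\epsilon)\to0$, which is (3).

\subsubsection*{Homology}
No later blow up is centered on $S_j$. So $S_j$ lifts homeomorphically to a sphere $\Sigma_j\subseteq X_\epsilon$, and $\Phi_i(\Sigma_j)$ is the point $p_j$ for $i<j$. The set $\tilde D_j$ is a disc bundle over $S_j$ with boundary $S^3$. Since $H_2(S^3)=0$, the Mayer-Vietoris sequence shows that $[S_j]$ has infinite order in $H_2(X_j)$.

It follows that the classes $[\Sigma_j]\in H_2(X_\epsilon)$ are linearly independent. Indeed, suppose $\sum_j m_j[\Sigma_j]=0$ is a nontrivial relation, and let $i$ be the least index with $m_i\neq0$. Applying $\Phi_i$ gives $m_i[S_i]=0$, a contradiction.

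Now let $U\supseteq B_{2s}(x)$ be open, and choose $k$ with $\eta_k<s$. The points $p_j$ with $j>k$ are dense in $X_k$, so infinitely many of them lie in $B_s(x_k)$. For each of these, $\Sigma_j\subseteq U$ by \eqref{e:uniform}. Hence $H_2(U)$ contains a free abelian group of infinite rank. This proves (4).

\subsubsection*{Rectifiability}
Let $V_j:=\{x\in X_\epsilon: d_{j-1}(x,p_j)<2^{1-j}\}$. By \eqref{e:uniform} its diameter is at most $2^{3-j}$. For $x\notin V_j$ and any $x'$ we have
\[
d_j(x,x')\leq(1+2^{-j})\,d_{j-1}(x,x')\,.
\]
This follows from \eqref{e:equal} if $d_{j-1}(x,x')<2^{-j}$, and from \eqref{e:step} otherwise. Since $\prod_j(1+2^{-j})<3$, we get $d_k\leq d\leq 3d_k$ on the closed set
\[
\Omega_k:=X_\epsilon\setminus\bigcup_{j>k}V_j\,.
\]
So $\Phi_k$ is a bi-Lipschitz embedding of $\Omega_k$ into the smooth $4$-manifold $X_k$. The set $X_\epsilon\setminus\bigcup_k\Omega_k$ is covered by $\{V_j\}_{j>k}$ for every $k$, and therefore has Hausdorff dimension zero. Thus, up to an $\cH^4$-null set, $X_\epsilon$ is a countable union of Borel sets bi-Lipschitz to subsets of $\dR^4$. Also $\cH^4(X_\epsilon)>0$, because $\Phi_0$ is $1$-Lipschitz and onto.

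It remains to see that the limit measure is absolutely continuous with respect to $\cH^4$. View $X\setminus\cC$ as a subset of $X_\epsilon$ and of each $X_j$, where it has full volume, and let $\mu_j:=e^{2w_j}dv_{h_j}$ on this set. Composing $M_j\to X_j$ with a Borel section of $\Phi_j$ gives a Gromov-Hausdorff approximation which sends $dv_{g_j}$ to $4\pi\kappa_j^2\mu_j$. By (I1)--(I3), the measures $\mu_j$ and $\mu_{j-1}$ agree outside $D_j$, and each gives $D_j$ mass at most $\eta_j$. So $\mu_j$ converges in total variation to a measure $\mu$ with $\|\mu-\mu_0\|<\epsilon<\Vol(X)$, and in particular $\mu\neq 0$. Up to normalization, $\mu$ is the limit measure. Finally $w_j\leq0$ and $d_j\leq d$ give $\mu_j\leq\cH^4$ on $X_\epsilon$, and so $\mu\leq\cH^4$. This proves (2). \qed

\subsection{Step 1: The Weighted Bubble}

Let $\euc$ and $\FS$ be the pullbacks to $E$ of the Euclidean metric on $\dC^2$ and of the metric of curvature $4$ on $\dC P^1$. Fix $\delta:=\frac1{120}$. For $a>0$ define
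\begin{equation}\label{e:bubble}
b_a:=\euc+a^2\FS\,,\qquad y_a:=\frac{a^2}{a^2+r^2}\,,\qquad v_a:=10\,y_a^{\delta}\,,\qquad G_a:=e^{8v_a}b_a\,.
\end{equation}
Here $b_a$ is the Burns metric. It is the restriction of a product metric on $\dC^2\times\dC P^1$, so all four objects are smooth on $E$. Note that $G_a\geq\euc$. The dilations $\theta_s(z,\ell):=(sz,\ell)$ act by
\begin{equation}\label{e:scaling}
s^{-2}\theta_s^*b_a=b_{a/s}\,,\qquad \theta_s^*y_a=y_{a/s}\,,\qquad s^{-2}\theta_s^*G_a=G_{a/s}\,.
\end{equation}

\begin{lemma}[Inductive Step 1]\label{l:bubble}
For every $a>0$ we have on $E$ that
\[
\cR(G_a,-v_a)\geq\frac{1}{90}\,a^{-2}\,y_a^{1+\delta}\,b_a\,.
\]
\end{lemma}

For $r\geq a$ the pair $(G_a,-v_a)$ differs from $(\euc,0)$ by $O\big((a/r)^{2\delta}\big)$. The lemma says that $r^2\cR$ is bounded below by a positive multiple of this same quantity. We prove it in Section \ref{s:step1}.

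\subsection{Step 2: Adding the Bubble}

\begin{lemma}[Inductive Step 2]\label{l:glue}
Let $(h,w)$ be a pair on a $4$-manifold $Y$ with $\cR(h,w)>\lambda h$, and let $\phi:\tilde Y\to Y$ be the blow up at a point $p$. For every $\eta>0$ there are a closed coordinate ball $D\subseteq B_\eta(p)$ centered at $p$ and a smooth pair $(\tilde h,\tilde w)$ on $\tilde Y$ such that:
\begin{enumerate}
\item $\cR(\tilde h,\tilde w)>\lambda\tilde h$.
\item $\tilde h\geq\phi^*h$ and $\tilde w\leq\phi^*w$, with equality outside $\tilde D:=\phi^{-1}(D)$.
\item The diameter and volume of $(\tilde D,\tilde h)$ are at most $\eta$.
\end{enumerate}
\end{lemma}

In Section \ref{s:step2} we obtain $(\tilde h,\tilde w)$ by adding a cutoff of $(G_a-\euc,-v_a)$ to $(h,w)$. To leading order the two curvature tensors then add. The interaction between them is smaller than the curvature of the bubble by a factor $O(r)$, and so does no harm on a small ball.

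\subsection{Step 3: Constructing $M_j$}

Suppose that $(X_{j-1},h_{j-1},w_{j-1})$ has been built, with $\cR(h_{j-1},w_{j-1})>\lambda h_{j-1}$. For $j=1$ this is the hypothesis of Theorem \ref{t:main}. Apply Lemma \ref{l:glue} at $p_j$ with $\eta=\eta_j$, and call the result $(X_j,h_j,w_j)$. Then (I2) and (I3) hold, and $\cR(h_j,w_j)>\lambda h_j$. Only a compact set has been changed, so $h_j$ is complete and $w_j\leq 0$ has compact support. In particular $\Delta w_j+2|dw_j|^2$ is bounded. By \eqref{e:warped} below, $\Ric_{g_j}>\lambda$ for all small $\kappa_j$, which gives (I1). \qed

\section{Preliminaries}

We record three standard computations; see \cite[1.159 and 9.106]{Bes87} for the first two and compare \cite{Per97} for the third.

\subsection{Ricci Curvature of Warped Products}

For $g=h+\kappa^2e^{2w}g_{S^2}$ on $Y\times S^2$ the mixed Ricci terms vanish, and
\begin{equation}\label{e:warped}
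\Ric_g|_{TY}=\cR(h,w)\,,\qquad \Ric_g|_{TS^2}=\big(\kappa^{-2}e^{-2w}-\Delta_h w-2|dw|_h^2\big)\,g|_{TS^2}\,.
\end{equation}

\subsection{Conformal Changes}

Let $G=e^{8v}b$ in dimension $4$. With all operators on the right taken with respect to $b$,
\begin{align*}
\Ric_G&=\Ric_b-8\nabla^2v+32\,dv\otimes dv-\big(4\Delta v+32|dv|^2\big)b\,,\\
\nabla^2_Gv&=\nabla^2v-8\,dv\otimes dv+4|dv|^2\,b\,.
\end{align*}
Substituting these into \eqref{e:R} gives
\begin{equation}\label{e:conformal}
\cR(G,-v)=\Ric_b-6\nabla^2v+14\,dv\otimes dv-\big(4\Delta v+24|dv|^2\big)b\,.
\end{equation}

\subsection{Families of Berger Spheres}

Let $\sigma_1,\sigma_2,\sigma_3$ be the usual invariant orthonormal coframe of the unit sphere $S^3$, with $\sigma_1$ dual to the Hopf field. Consider
\[
b=dr^2+A(r)^2\sigma_1^2+B(r)^2(\sigma_2^2+\sigma_3^2)\,,
\]
and let $e_0=\partial_r,e_1,e_2,e_3$ be the associated orthonormal frame. In this frame the Hessian of a function $v(r)$ is diagonal, with entries $v''$, $v'A'/A$, $v'B'/B$, $v'B'/B$. The Ricci tensor is also diagonal, with
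\begin{equation}\label{e:berger}
\begin{aligned}
\Ric_{00}&=-\frac{A''}{A}-2\frac{B''}{B}\,,\qquad\quad
\Ric_{11}=-\frac{A''}{A}-2\frac{A'B'}{AB}+2\frac{A^2}{B^4}\,,\\
\Ric_{22}=\Ric_{33}&=-\frac{B''}{B}-\frac{A'B'}{AB}-\frac{(B')^2}{B^2}+\frac{4}{B^2}-2\frac{A^2}{B^4}\,.
\end{aligned}
\end{equation}

\section{Step 1: The Weighted Bubble}\label{s:step1}

\begin{proof}[Proof of Lemma \ref{l:bubble}]
By \eqref{e:scaling} we may take $a=1$ and drop the subscript. By continuity it is enough to work on $\{r>0\}$. There $\FS=\sigma_2^2+\sigma_3^2$, so $b$ has the above form with $A=r$ and $B=\sqrt{1+r^2}$. Put
\[
q:=r^2y=1-y\in(0,1)\,.
\]
Then $B^{-2}=y$, $B'/B=ry$ and $B''/B=y^2$, and \eqref{e:berger} gives
\[
\Ric_b=y^2\,\mathrm{diag}(-2,\,-2,\,2,\,2)\,.
\]
Since $y'=-2ry^2$ and $20\delta=\frac16$, we have $v'=-\frac16ry^{1+\delta}$. Therefore
\begin{gather*}
-6\nabla^2v=y^{1+\delta}\,\mathrm{diag}\big(1-2(1+\delta)q,\;1,\;q,\;q\big)\,,\\
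-4\Delta v=\tfrac43(1-\delta q)\,y^{1+\delta}\,,\qquad |dv|^2=\tfrac1{36}\,q\,y^\delta\,y^{1+\delta}\,.
\end{gather*}
Inserting these into \eqref{e:conformal} we find $\cR(G,-v)=y^{1+\delta}\,\mathrm{diag}(\Lambda_0,\Lambda_1,\Lambda_2,\Lambda_2)$, where
\begin{align*}
\Lambda_0&=\tfrac73-2y^{1-\delta}-q\big(2+\tfrac{10}3\delta+\tfrac5{18}y^\delta\big)\,,\\
\Lambda_1&=\tfrac73-2y^{1-\delta}-q\big(\tfrac43\delta+\tfrac23y^\delta\big)\,,\\
\Lambda_2&=\tfrac43+2y^{1-\delta}+q\big(1-\tfrac43\delta-\tfrac23y^\delta\big)\,.
\end{align*}
As $0<y^\delta\leq1$, we see at once that $\Lambda_1\geq\Lambda_0$ and $\Lambda_2\geq\frac43$. Bernoulli's inequality gives $y^{1-\delta}=(1-q)^{1-\delta}\leq1-(1-\delta)q$, and hence
\[
\Lambda_0\geq\tfrac13-q\big(\tfrac{16}3\delta+\tfrac5{18}\big)\geq\tfrac13-\tfrac2{45}-\tfrac5{18}=\tfrac1{90}\,.\qedhere
\]
\end{proof}

\begin{remark}
At large radii $G$ resembles a cone over a sphere of radius $1-\frac23y^\delta$, which increases slowly to $1$. So \eqref{e:bubble} carries out in closed form the slow opening of the cone used in \cite{HNW25}, and continues it all the way to flat space. We do not use this description.
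\end{remark}

\section{Step 2: Adding the Bubble}\label{s:step2}

We now prove Lemma \ref{l:glue}. Adding a constant to $w$, we may assume $w(p)=0$. Use the normal coordinates $z\in\dC^2$ at $p$ that define the blow up, and omit $\phi^*$ from the notation. Fix $0<\rho_0<1$ such that these coordinates are defined, and $\frac12\euc\leq h\leq2\euc$, on $\{r\leq2\rho_0\}$. Constants $C$ may depend on $(h,w)$ and $\rho_0$, but not on the parameters $0<a<\rho\leq\rho_0$ below.

Let $\chi=\chi(r)\in[0,1]$ be a smooth cutoff, depending only on $\rho$, with $\chi=1$ for $r\leq\rho$ and $\chi=0$ for $r\geq2\rho$. Define
\begin{equation}\label{e:glue}
\tilde h:=h+\chi\,(G_a-\euc)\,,\qquad\tilde w:=w-\chi\,v_a\,,\qquad D:=\{r\leq2\rho\}\,.
\end{equation}
Both $\tilde h$ and $\tilde w$ are smooth on $\tilde Y$. Since $G_a\geq\euc$ and $v_a>0$, property (2) holds, and $\tilde h$ is positive definite away from $S$. At points of $S$ we have $\tilde h=G_a$, because $h=\euc$ at $p$. So $\tilde h$ is a Riemannian metric.

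On $\tilde D$ we have $\tilde h\leq(2+e^{80})\,b_\rho$. By \eqref{e:scaling}, $(\tilde D,b_\rho)$ is the fixed compact manifold $(\{r\leq2\},b_1)$ scaled by $\rho$. So (3) holds, and $D\subseteq B_\eta(p)$, once $\rho$ is small.

It remains to prove (1) on $\tilde D$. We will choose $\rho$ first and then $a$. For $0<s\leq\rho_0$ let
\[
(h^s,w^s):=(s^{-2}\theta_s^*h,\;\theta_s^*w)\,.
\]
The components of this pair are $h_{ij}(sz)$ and $w(sz)$, so
\begin{equation}\label{e:ambient}
\|(h^s-\euc,\,w^s)\|_{C^2(\{|z|\leq 1\})}\leq Cs\,.
\end{equation}
Where $\chi=1$, the same rescaling turns \eqref{e:glue} into
\begin{equation}\label{e:rescaled}
(s^{-2}\theta_s^*\tilde h,\;\theta_s^*\tilde w)=(\euc,0)+(h^s-\euc,\,w^s)+(G_{a/s}-\euc,\,-v_{a/s})\,.
\end{equation}

\subsection{Step 2.1: The Neck $a\leq r<\rho$}

In coordinates, the matrix of $\cR$ at a point is a universal smooth function of the $2$-jet of the pair at that point, defined whenever the metric is positive definite. Write $F(J)$ for its value on the jet $(\euc,0)+J$. Then $F(0)=0$.

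Fix a point $x$ of the neck, and set $s:=r(x)$ and $t:=a/s\in(0,1]$. Let $P$ and $Q$ be the $2$-jets of $(h^s-\euc,w^s)$ and $(G_t-\euc,-v_t)$ at the point $x/s$ of the unit sphere. By \eqref{e:rescaled}, as matrices,
\begin{equation}\label{e:jets}
F(P+Q)=s^2\,\cR(\tilde h,\tilde w)(x)\,,\qquad F(P)=s^2\,\cR(h,w)(x)\,.
\end{equation}
On the unit sphere $y_t\geq t^2/2$, so Lemma \ref{l:bubble} gives
\begin{equation}\label{e:gain}
F(Q)\geq\tfrac1{360}\,t^{2\delta}\,\euc\,.
\end{equation}
From \eqref{e:ambient} and the formulas
\[
v_t=10\,t^{2\delta}(t^2+r^2)^{-\delta}\,,\qquad G_t-\euc=(e^{8v_t}-1)\,\euc+t^2e^{8v_t}\FS\,,
\]
we read off
\begin{equation}\label{e:sizes}
|P|\leq Cs\,,\qquad|Q|\leq Ct^{2\delta}\,.
\end{equation}
For $\alpha,\beta\in[0,1]$ the jets $(\euc,0)+\alpha P+\beta Q$ are thus uniformly bounded. Their metric part is at least $\frac12\euc$, because $h^s\geq\frac12\euc$ and $G_t\geq\euc$. So they lie in a fixed compact set on which $F$ is smooth, and
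\begin{equation}\label{e:taylor}
\big|F(P+Q)-F(P)-F(Q)\big|=\Big|\int_0^1\!\!\int_0^1D^2F(\alpha P+\beta Q)[P,Q]\,d\alpha\,d\beta\,\Big|\leq Cs\,t^{2\delta}\,.
\end{equation}
By \eqref{e:sizes} we also have $|\tilde h-h|\leq Ct^{2\delta}$ at $x$. Combining this with \eqref{e:jets}, \eqref{e:gain} and \eqref{e:taylor}, we obtain at $x$
\[
\cR(\tilde h,\tilde w)-\lambda\tilde h\;\geq\;\cR(h,w)-\lambda h+\frac{t^{2\delta}}{s^2}\Big(\frac1{360}-Cs-C|\lambda|s^2\Big)\euc\,.
\]
Now fix $\rho$, small enough for (3), such that $C\rho+C|\lambda|\rho^2<\frac1{360}$. Then (1) holds on the neck for every $a<\rho$.

\subsection{Step 2.2: The Core $r\leq a$}

Take $s=a$ in \eqref{e:rescaled}. The rescaled pair is $(G_1,-v_1)+(h^a-\euc,w^a)$ on the fixed compact set $\{r\leq1\}\subseteq E$. The second summand is pulled back from $\dC^2$ by a smooth map, so by \eqref{e:ambient} it tends to zero in $C^2$ on this set as $a\to0$. By Lemma \ref{l:bubble}, $\cR(G_1,-v_1)$ is positive definite there. Scaling back, there is $c>0$ such that for all small $a$
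\[
\cR(\tilde h,\tilde w)\geq c\,a^{-2}\,\tilde h>\lambda\tilde h\qquad\text{on }\{r\leq a\}\,.
\]

\subsection{Step 2.3: The Cutoff Region $\rho\leq r\leq2\rho$}

On this fixed compact annulus $(\tilde h,\tilde w)\to(h,w)$ in $C^2$ as $a\to0$. The strict inequality $\cR(h,w)>\lambda h$ therefore passes to $(\tilde h,\tilde w)$ for all small $a$.

Choosing $a$ small enough for Steps 2.2 and 2.3 completes the proof of Lemma \ref{l:glue}, and with it the proof of Theorem \ref{t:main}. \qed

\end{document}
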